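\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Exact Conformality and TeV Unification\\ in an $SU(3)^{17}$ Quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Unification near 4 TeV is realized in an orbifold quiver gauge theory
that is conformal at $N=3$ to all orders of perturbation theory.
The earlier $SU(3)^{12}$ models give $\sin^2\theta=3/8$ when
hypercharge is correctly normalized. The desired relations
$\sin^2\theta=1/4$ and $\alpha_3/\alpha_2=5/2$ follow instead from a
supersymmetric $Z_{17}$ quiver. Soft terms alone give this theory a
tree-level local minimum with exactly the standard gauge group. All
charged fermions beyond three families are massive, and one Higgs
doublet can be tuned light. At one loop the breaking scale of
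$SU(3)^{17}$ drops out of the predictions, and the threshold
corrections at that scale are calculated.
\end{abstract}

\section{Quiver Gauge Theory}

The Type IIB string on $AdS_5\times S^5/Z_p$ is related to an
$SU(N)^p$ gauge theory with bifundamental matter \cite{Maldacena,KS}.
The orbifold is specified by four integers $A_\mu$ with zero sum
modulo $p$. Fermions join node $i$ of the quiver to node $i+A_\mu$,
and scalars join it to $i+A_\mu+A_\nu$ with $\mu\ne\nu$. There is
${\cal N}=1$ supersymmetry if one $A_\mu$ vanishes. We take $N=3$.

The conformality proposal \cite{FV} is that the standard model (SM)
results from softly breaking such a theory at a few TeV. Frampton's
$Z_{12}$ model \cite{F04} was designed to give three families and
\begin{equation}
\sin^2\theta=\frac14,\qquad \frac{\alpha_3}{\alpha_2}=\frac52 ,
\label{target}
\end{equation}
which he observed to hold together near 4 TeV. Frampton and Kephart
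gave an ${\cal N}=1$ version \cite{FK}, and the $Z_{12}$ scheme is
retained in later work \cite{later}.

These models were tested by counting chiral fermions and by checking
that scalars exist in suitable representations. No potential with the
required minimum was exhibited in \cite{F04,FK}, and thresholds were
not calculated. Ref.~\cite{FK} notes that it has no proof that the
vector-like fermions become heavy. Conformality at finite $N$ was
conjectured, and Dymarsky, Klebanov and Roiban later found running
double-trace couplings in the nonsupersymmetric orbifolds that they
examined \cite{DKR}. We shall also see that the $Z_{12}$ node
assignment does not give (\ref{target}).

Two other constructions are close to ours. The finite $SU(3)^3$
theory of Ma, Mondrag\'on and Zoupanos \cite{MMZ} unifies at a high
scale, and refers its breaking to a model with additional mirror
fields. Asymptotically free trinification \cite{PSV} can break at a
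low scale, but has three independent gauge couplings.

Here we construct a $Z_{17}$ model with the following properties.
\begin{itemize}
\item[(1)] All $\beta$-functions vanish at $N=3$, to all orders. The
superpotential conserves baryon number.
\item[(2)] With soft terms and no additional fields, the tree-level
potential has a local minimum whose unbroken gauge group is exactly
that of the SM.
\item[(3)] The massless fermions with SM charges are exactly three
families. All scalars with SM charges are massive, and one doublet
with positive quartic coupling can be made arbitrarily light.
\item[(4)] Equal gauge couplings at the nodes give (\ref{target}).
These relations do not run at one loop between the breaking of
$SU(3)^{17}$ and that of $SU(3)^3$, and the upper threshold correction
is known explicitly.
\end{itemize}
We know of no earlier model of TeV unification for which (1)--(3) have
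been shown. The cost is ${\cal N}=1$ supersymmetry in the ultraviolet
and tuned soft terms. Section 6 lists what remains undone.

\section{Gauge Couplings}

Label the nodes C, W or H. Let $SU(3)_C\times SU(3)_W\times SU(3)_H$
be the diagonal subgroup of $n_C$, $n_W$ and $n_H$ nodes. A common
coupling $\alpha_U=g^2/4\pi$ gives $\alpha_a^{-1}=n_a/\alpha_U$.

A family consists of arrows W$\to$C, C$\to$H and H$\to$W, which is the
conjugate of the convention in \cite{F04}. Its hypercharge is
$Y=Y_W+Y_H$, with
\begin{equation}
Y_W=\diag(\tfrac16,\tfrac16,-\tfrac13),\qquad
Y_H=\diag(\tfrac23,-\tfrac13,-\tfrac13).
\label{Y}
\end{equation}
Since $2\tr Y_W^2=1/3$ and $2\tr Y_H^2=4/3$, we have the usual
trinification matching (see {\it e.g.} \cite{PSV})
\begin{equation}
\alpha_3=\alpha_C,\qquad \alpha_2=\alpha_W,\qquad
\alpha_Y^{-1}=\tfrac13\alpha_W^{-1}+\tfrac43\alpha_H^{-1}.
\label{match}
\end{equation}
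It follows that
\begin{equation}
\sin^2\theta=\frac{3n_W}{4(n_W+n_H)},\qquad
\frac{\alpha_3}{\alpha_2}=\frac{n_W}{n_C}.
\end{equation}
The assignment $(n_C,n_W,n_H)=(2,5,5)$ of \cite{F04,FK} thus gives
$\sin^2\theta=3/8$. Eq.~(\ref{target}) requires a multiple of
$(2,5,10)$. Among models that pass through this diagonal
trinification group, $p=17$ is therefore the smallest possibility.

We number the nodes modulo 17 and choose
\begin{equation}
\begin{gathered}
{\rm C}=\{1,3\},\qquad {\rm W}=\{10,12,14,15,16\},\\
{\rm H}=\{0,2,4,5,6,7,8,9,11,13\}.
\end{gathered}
\label{nodes}
\end{equation}

The counting tests of \cite{F04} can be passed without supersymmetry,
by taking $A_\mu=(4,5,10,15)$. The W$\to$C fermions are then $14\to1$,
$16\to3$, $15\to3$ and $10\to3$. The only reverse arrow is $1\to16$,
so three families remain. The scalars have steps $\pm2,\pm3,\pm8$.
They connect each set in (\ref{nodes}), and include the H--W pairs
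$(8,10)$ and $(13,15)$. We make no claim of conformality for this
version.

From now on we keep (\ref{nodes}) and take
\begin{equation}
A_\mu=(2,5,10,0).
\end{equation}

\section{Conformality}

There are 51 chiral superfields $X_e=X_{i,j}$, one for each arrow $e$
with $j-i\in\{2,5,10\}$. They are $3\times3$ matrices in
$(3_i,\bar3_j)$. There are 34 oriented triangles $t=(i,j,k)$, and
every arrow lies in two of them. For $N=3$ a determinant is cubic, so
we may take
\begin{equation}
{\cal W}=\sum_t h_t\tr(X_{i,j}X_{j,k}X_{k,i})+\sum_e\kappa_e\det X_e ,
\qquad h_t,\kappa_e\ge0 .
\end{equation}
We divide the arrows into four disjoint classes.

\begin{itemize}
\item {\it Links} (14 arrows) join the nodes of each type into a path:
\begin{equation}
\begin{gathered}
1\to3,\qquad 15\leftarrow10\to12\to14\to16,\\
6\leftarrow4\leftarrow2\leftarrow0\to5\to7\to9\to11\to13\leftarrow8 .
\end{gathered}
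\label{links}
\end{equation}

\item {\it Quark arrows} (10) are the other arrows that meet node 1 or
3. They lie in the ten {\it color triangles}
\begin{equation}
\begin{gathered}
(1,3,8),\ (1,3,13),\ (1,6,8),\ (1,6,16),\ (1,11,16),\\
(1,11,13),\ (3,8,10),\ (3,5,10),\ (3,5,15),\ (3,13,15).
\end{gathered}
\label{color}
\end{equation}

\item {\it Square arrows} (9) belong to three squares, numbered
$k=1,2,3$:
\begin{equation}
(a,a',b,b')=(8,13,10,15),\quad(5,7,10,12),\quad(4,6,14,16).
\end{equation}
The square arrows are $L=X_{a,b}$, $L'=X_{a',b'}$ and $R=X_{b',a}$.
With the links $U=X_{b,b'}$ and $U'=X_{a,a'}$ they form two triangles,
which contribute $h\tr(LUR)+h'\tr(U'L'R)$ to ${\cal W}$.

\item {\it Paired arrows} (18) complete the nine {\it pair triangles}
\begin{equation}
\begin{gathered}
(9,11,16),\ (7,9,14),\ (0,5,15),\ (10,12,0),\ (12,14,2),\\
(8,13,6),\ (4,6,11),\ (2,4,9),\ (0,2,7).
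\end{gathered}
\label{pairs}
\end{equation}
In each of these the first arrow is a link. The other two run between
W and H in the first row, and within H in the second.
\end{itemize}

The $X_e$ are in distinct representations, so they do not mix. Their
one-loop anomalous dimensions, in the normalization also used in
\cite{MMZ}, are
\begin{equation}
16\pi^2\gamma_e=3\sum_{t\ni e}h_t^2+2\kappa_e^2
-\tfrac83(g_i^2+g_j^2).
\label{gamma}
\end{equation}
These vanish if
\begin{equation}
g_i=g,\qquad h_t^2=\tfrac{16}9g^2w_t,\qquad
\kappa_e^2=\tfrac83g^2\Big(1-\sum_{t\ni e}w_t\Big).
\label{sol}
\end{equation}
The undeformed orbifold has all $w_t=1/2$. We choose instead
\begin{equation}
w_t=\begin{cases}
1/2&\text{on color triangles,}\\
5/12&\text{on pair triangles,}\\
\text{near }1/4&\text{on square triangles whose link is in a pair triangle,}\\
\text{near }3/7&\text{on the other square triangles,}\\
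0&\text{otherwise.}
\end{cases}
\label{weights}
\end{equation}
Each square has one triangle of each kind. The eleven arrows that meet
a C node have $\kappa_e=0$. Each of the other forty lies in at most one
color triangle, and so has $\kappa_e>0$. A common phase rotation at
nodes 1 and 3 leaves ${\cal W}$ invariant. This is baryon number.

To go beyond one loop we use the standard finiteness argument
\cite{finite}. Each node has nine flavors, so its one-loop
$\beta$-function is zero. The exact gauge $\beta$-functions
\cite{NSVZ} and the superpotential $\beta$-functions then vanish
whenever all $\gamma_e$ do. The equations $\gamma_e=0$ can be solved
order by order in $g^2$ if the Jacobian of (\ref{gamma}), with respect
to the nonzero squared couplings, has rank 51.

Suppose that a combination $\sum y_e\gamma_e$ has zero derivative with
respect to the forty nonzero $\kappa_e^2$, the ten color $h_t^2$, and
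$g_5^2,g_6^2$. The first condition confines $y_e$ to the eleven arrows
that meet a C node. The second requires $\sum_{e\in t}y_e=0$ on each
triangle in (\ref{color}). Hence, for some $y$ and $y'$, the quark
arrows leaving and entering node 1 carry $y$ and $-y$, those leaving
and entering node 3 carry $y'$ and $-y'$, and $1\to3$ carries $y-y'$.
Of the eleven arrows, only $1\to6$ involves $g_6$ and only $3\to5$
involves $g_5$. Thus $y=y'=0$ and the rank is 51. This establishes
(1). The gauge couplings remain equal up to relative corrections of
loop order.

The same rank condition allows a small $\kappa_0\equiv\kappa_{1,3}>0$,
which also conserves baryon number. We include it to fix the
expectation value of the color link. The two combinations just found
give
\begin{equation}
g_6^2=g^2+\tfrac34\kappa_0^2,\qquad g_5^2=g^2-\tfrac34\kappa_0^2 .
\end{equation}
Both are H nodes. The only effect on Section 2 is therefore a relative
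change $\simeq\frac9{80}(\kappa_0/g)^4$ in $\alpha_H^{-1}$, which can
be made as small as we wish.

\section{TeV Unification}

\subsection*{Soft terms}

Define $F_e$ by $\delta{\cal W}=\sum\tr(F_e\,\delta X_e)$. Write
$|X|^2=\tr X^\dagger X$, let $[X]_0$ be the traceless part, and let
$\adj X$ be the adjugate. We start from
\begin{equation}
\begin{gathered}
V_0=\sum_e|F_e-\mu_eX_e^\dagger|^2+\sum_i\frac{g_i^2}4|D_i|^2,\\
D_i=\Big[\sum_{\rm out}XX^\dagger-\sum_{\rm in}X^\dagger X\Big]_0 .
\end{gathered}
\label{V0}
\end{equation}
This differs from the supersymmetric potential by scalar masses and
holomorphic cubic terms, which are soft \cite{GG}. Completing squares
in this way is familiar from fuzzy-sphere vacua of orbifolds
\cite{CSZ}. We take $\mu_e=\kappa_ev$ on links,
\begin{equation}
\mu_L=\sqrt2\,hv,\qquad \mu_{L'}=\sqrt2\,h'v,\qquad
\mu_R=(h+h')v/\sqrt2
\end{equation}
on each square, and $\mu_e=0$ elsewhere. We then add a common gaugino
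mass $m_{1/2}\neq0$ and the further soft terms
\begin{equation}
\begin{split}
V_1={}&-\sum_km_k^2\big(|L_k|^2+|L_k'|^2+|R_k|^2\big)
+m_q^2\sum_{\rm quark}|X_e|^2\\
&+A\,(\det L_1-\det L_1'+{\rm c.c.}).
\end{split}
\label{V1}
\end{equation}
Here $A$ is of order $v$. The quantities $m_k^2$, $m_q^2$ and
$m_{1/2}^2$ are of the order of a scale $x\ll v^2$.

\subsection*{Breaking to trinification}

Set every link to $v{\bf 1}$ and every other field to zero. No triangle
of nonzero weight contains two links, so every term of (\ref{V0})
vanishes. The unbroken group is $SU(3)_C\times SU(3)_W\times SU(3)_H$.

The links form trees, so we may gauge away the traceless
anti-Hermitian part of each. A link is then $(v+\tau){\bf 1}+s/2v$,
with $s$ traceless and Hermitian, and to first order
\begin{equation}
F_e-\mu_eX_e^\dagger=\kappa_e\big(v(2\tau-\bar\tau){\bf 1}-s\big).
\label{linkF}
\end{equation}
All link scalars are therefore massive. The paired arrows have
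supersymmetric masses $h_tv$.

Among the quarks, $X_{8,1}$ pairs with $X_{3,8}$, and $X_{13,1}$ pairs
with a combination of $X_{3,13}$ and $X_{1,11}$. Call the orthogonal
combination $q$. It equals $(X_{3,13}-X_{1,11})/\sqrt2$ as
$\kappa_0\to0$. The light quark superfields are
\begin{equation}
X_{15,3},\quad X_{10,3},\quad X_{16,1};\qquad
q,\quad X_{3,5},\quad X_{1,6}.
\label{quarks}
\end{equation}

In a square, put $P=hv(R-\sqrt2L^\dagger)$ and
$P'=h'v(R-\sqrt2L'^\dagger)$. To first order the quantities
$F_e-\mu_eX_e^\dagger$ for $L$ and $L'$, and the adjoint of that for
$R$, are
\begin{equation}
P,\qquad P',\qquad -(P+P')/\sqrt2 .
\label{P}
\end{equation}
Exactly one bifundamental scalar $\phi_k$ per square is light:
\begin{equation}
L=L'=\phi_k/2,\qquad R=\phi_k^\dagger/\sqrt2 .
\end{equation}
The fermion in $R$ pairs with that in $hL+h'L'$, which leaves one light
H$\to$W fermion $\psi_k$.

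On each path let $B$ be the node--link incidence matrix, with entry
$+1$ at the tail of a link and $-1$ at its head. The gauginos mix with
the octet link fermions through $v\,\diag(g_i)B$. This has full column
rank, so one gaugino per path stays light. The singlet link fermions
get masses from the determinants.

The light fields are thus the gauge bosons and gauginos of $SU(3)^3$,
three families of fermions and three families of scalars.

\subsection*{The effective potential}

Color prevents terms linear in the squarks, and a large enough
$m_q^2=O(x)$ makes them all massive. We set them to zero. The paired
scalars have no sources either. The remaining heavy scalars are of
order $\phi^2/v$. To find the quartic potential of the $\phi_k$ it is
enough to keep, inside each square of (\ref{V0}), the terms linear in
heavy fields or quadratic in $\phi$.

The three entries of (\ref{P}) acquire the extra terms
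$(\kappa_L/4,\kappa_{L'}/4,\kappa_R/2)\adj\phi$. Minimizing over $P$
and $P'$ leaves the projection on the unit vector
$(\frac12,\frac12,\frac1{\sqrt2})$. The result is
$\lambda_k|\adj\phi_k|^2$, with
\begin{equation}
\lambda_k=\Big(\frac{\kappa_L+\kappa_{L'}}8
+\frac{\kappa_R}{2\sqrt2}\Big)^2>0 .
\label{lambda}
\end{equation}
In the first square the last term of (\ref{V1}) adds
$\frac A4\tr[(L_1-L_1')\adj\phi_1]+{\rm c.c.}$, which is linear in $P$
and $P'$. It makes $\lambda_1$ a quadratic polynomial in $A$ with
negative leading coefficient. So $\lambda_1$ can take any value below
(\ref{lambda}).

Now put $\rho_k=[\phi_k^\dagger\phi_k]_0$ and
$\sigma_k=[\phi_k\phi_k^\dagger]_0$. The link $U$ has the extra term
$hRL=h\phi^\dagger\phi/2\sqrt2$ in (\ref{linkF}), whose trace is
cancelled by $\tau$. The arrows $U,L,L',R$ together contribute
$s-\rho/4$ to $D_b$, and the negative of this to $D_{b'}$. The same
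holds for $U'$ at the nodes $a,a'$, with $h'$ and $\sigma$ in place of
$h$ and $\rho$. Define
\begin{equation}
\epsilon_k=\frac14\Big(\frac{\sqrt2\,h}{\kappa_U}-1\Big),\qquad
\epsilon_k'=\frac14\Big(\frac{\sqrt2\,h'}{\kappa_{U'}}-1\Big).
\end{equation}
By (\ref{sol}), each vanishes when its triangle has
$w=\frac37(1-\bar w)$, where $\bar w$ is the weight of the other
triangle on the link. These are the central values in (\ref{weights}).
The six $\epsilon$'s are therefore independent small parameters of
either sign.

After shifting $s$ by $\rho_k/4$ on the links $U_k$, the W path
contributes
\begin{equation}
\tr\big[s^TGs+(s-z)^T\Lambda(s-z)\big],\qquad
G=\tfrac14B^T\diag(g_i^2)B,\quad \Lambda=\diag(\kappa_e^2).
\end{equation}
Transposition acts on the link index, and $z_e=\epsilon_k\rho_k$ on
$U_k$ and is zero elsewhere. The minimum over $s$ is $\tr z^TKz$, where
\begin{equation}
K=(G^{-1}+\Lambda^{-1})^{-1}=\Lambda-\Lambda(G+\Lambda)^{-1}\Lambda
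\end{equation}
is positive definite.

If all links pointed the same way along the path, $G+\Lambda$ would be
a positive definite tridiagonal matrix with negative entries next to
the diagonal. Every entry of the inverse of such a matrix is positive.
Reversing a link changes the sign of its row and column. So, for
$e\ne e'$, $K_{ee'}$ is negative if the two links point the same way,
and positive otherwise.

The H path gives a matrix $K'$ with the same properties. Altogether
\begin{equation}
V_{\rm eff}=\sum_k\big(\lambda_k|\adj\phi_k|^2-m_k^2|\phi_k|^2\big)
+\sum_{j,k}\big(c_{jk}\tr\rho_j\rho_k+c'_{jk}\tr\sigma_j\sigma_k\big),
\label{Veff}
\end{equation}
where $c_{jk}=\epsilon_j\epsilon_kK_{U_jU_k}$ and
$c'_{jk}=\epsilon'_j\epsilon'_kK'_{U'_jU'_k}$. Corrections are of
relative order $\sqrt x/v$. We choose
\begin{equation}
\epsilon_k=\epsilon\,(-1,1,1),\qquad
\epsilon'_k=\epsilon'\,(1,1,-1),\qquad 0<\epsilon\ll\epsilon'\ll1 .
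\label{eps}
\end{equation}
Then $c$ and $c'$ are positive definite. The orientations in
(\ref{links}) give
\begin{equation}
c_{12},\,c_{13},\,c_{23}<0,\qquad c'_{23}<0,\qquad
c'_{12},\,c'_{13}>0 .
\label{signs}
\end{equation}
These signs are what the construction was arranged to produce. The
$D$-terms of $SU(3)^3$ alone would make all $c_{jk}$ positive. They
would push the three expectation values apart in $SU(3)_W$ and tend to
break $SU(2)_L$.

\subsection*{The standard model vacuum}

Near a matrix of rank one we can write
\begin{equation}
\phi_k=\sqrt{x_k-t_k}\;f_ke_k^\dagger+\xi_k,\qquad
f_k^\dagger\xi_k=0,\quad \xi_ke_k=0,\quad t_k=|\xi_k|^2 ,
\end{equation}
with unit vectors $e_k$ of $SU(3)_W$ and $f_k$ of $SU(3)_H$. Consider
\begin{equation}
x_k=x,\qquad \xi_k=0,\qquad e_1=e_2=e_3=e,\qquad f_2=f_3\perp f_1 .
\label{vac}
\end{equation}
An element of $SU(3)_W\times SU(3)_H$ fixes this point precisely when
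it multiplies $e$, $f_1$ and $f_2$ by a common phase. The unbroken
group is $SU(3)_C\times SU(2)_L\times U(1)_Y$, with $Y$ as in
(\ref{Y}).

At the point (\ref{vac}) define
\begin{equation}
Q_{jk}=\tfrac23c_{jk}+c'_{jk}\big(|f_j^\dagger f_k|^2-\tfrac13\big),
\qquad
\lambda_k^*=2\sum_j\big(c_{jk}+c'_{jk}|f_j^\dagger f_k|^2\big),
\end{equation}
and set $m_k^2=2x\sum_jQ_{jk}$. The bracket in $Q$ is the Gram matrix
of the nonzero matrices $[f_kf_k^\dagger]_0$. By the Schur product
theorem the second term of $Q$ is positive definite, as is the first.

We have $|\adj\phi_k|^2=(x_k-t_k)t_k+|\det\xi_k|^2$, where $\xi_k$ is
regarded as a $2\times2$ block. Substitution in (\ref{Veff}) shows that
the first variation vanishes. To second order,
\begin{equation}
\begin{split}
\delta V_{\rm eff}={}&\sum_{j,k}Q_{jk}\,\delta x_j\delta x_k
+x\sum_k(\lambda_k-\lambda_k^*)\,t_k\\
&+2x^2\sum_{j<k}|c_{jk}|\big(1-|e_j^\dagger e_k|^2\big)
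+2x^2|c'_{23}|\big(1-|f_2^\dagger f_3|^2\big)\\
&+2x\sum_{k=2,3}c'_{1k}\big(x|f_1^\dagger f_k|^2
+|f_k^\dagger\xi_1|^2+|f_1^\dagger\xi_k|^2\big).
\end{split}
\label{hess}
\end{equation}
The $\lambda_k^*$ are small by (\ref{eps}), so we may take
$\lambda_k>\lambda_k^*$. Every term is then non-negative. The null
directions are the gauge orbit and the three phases of the $\phi_k$.
Two combinations of these phases are gauge transformations, and the
third is a SM singlet.

The minimum survives the corrections in $\sqrt x/v$. On SM-invariant
configurations the square arrows have rank at most one, so their
determinants and adjugates vanish. The three rephasings
$(L,L',R)\to(e^{i\beta}L,e^{i\beta}L',e^{-i\beta}R)$ are therefore exact
symmetries of the potential restricted to such configurations. Modulo
these and gauge transformations the restricted minimum is
nondegenerate, so the implicit function theorem continues it to small
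nonzero $x/v^2$. By SM invariance it is a stationary point of the full
potential. The squared masses of all physical scalars with SM charges
remain positive by continuity. This establishes (2).

To obtain a light Higgs, adjust $A$ so that
$\eta=\lambda_1-\lambda_1^*$ is small. In (\ref{hess}) only the row of
$\xi_1$ orthogonal to both $f_1$ and $f_2$ becomes light. It is a
doublet $\Phi$ with $Y=1/2$. Put $t=|\Phi|^2$. At order $t$ it sources
only the $\delta x_k$, and (\ref{Veff}) gives
\begin{equation}
\delta V_{\rm eff}=\sum_{j,k}Q_{jk}\,\delta x_j\delta x_k+\eta\,t(x_1-t)
+2\sum_{k=2,3}|c_{1k}|\,t\,(t+\delta x_k-\delta x_1).
\end{equation}
The squared mass is $\eta x$. As $\eta\to0$, eliminating the
$\delta x_k$ leaves the quartic coupling
$2|c_{12}+c_{13}|\,[1-O(\epsilon^2/\epsilon'^2)]$, which is positive.
The corrections in $\sqrt x/v$ shift the critical value of $A$
slightly.

\subsection*{Fermion masses}

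The chiral content guarantees at least three massless families. We must
show that nothing else with SM charges is massless. It is enough to
work to first order in $\sqrt x$ among the light fermions, because a
small correction cannot lower the rank of a mass matrix.

The triangles $(3,13,15)$, $(3,5,10)$ and $(1,6,16)$ contain $L_1'$,
$L_2$ and $L_3'$ respectively. They give the mass terms
\begin{equation}
(e^\dagger X_{15,3})(qf_1),\qquad
(e^\dagger X_{10,3})(X_{3,5}f_2),\qquad
(e^\dagger X_{16,1})(X_{1,6}f_3),
\end{equation}
with nonzero coefficients of order $g\sqrt x$. No other triangle in
(\ref{color}) joins two of the fields (\ref{quarks}) to an expectation
value. All three vector-like quarks are therefore massive.

The determinants of $L$ and $L'$ give a mass to the $2\times2$ block of
$\psi_k$ orthogonal to $f_k$ and $e$. This block is the vector-like
pair of lepton doublets in the $k$th family, and its mass is
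\begin{equation}
\frac{\sqrt x}2\;\frac{\kappa_Lh'^2+\kappa_{L'}h^2}{h^2+h'^2}>0 .
\end{equation}

Finally, the gauginos have mass $m_{1/2}$. Those of the broken charged
generators also mix with the remaining lepton doublet and charged
singlet of each $\psi_k$, but not with the blocks above. This mixing
only changes which three doublets and three charged singlets are
massless. Thus (3) is established.

The triangle $(3,13,15)$ also couples $\Phi$ to one quark doublet and
one up-type antiquark. For $\kappa_0\to0$ the tree-level Yukawa
coupling is $g/3$. At this order only that quark gets a mass from
$\Phi$.

\section{Predictivity}

There are two scales, $M_U=gv$ and $M\sim g\sqrt x$. Between them each
$SU(3)$ has a gaugino, six bifundamental Weyl fermions and six
bifundamental scalars. This is the field content of the $Z_3$ orbifold
\cite{KS}, and the one-loop coefficient is
\begin{equation}
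b_a=-11+2+6\cdot1+6\cdot\tfrac12=0,\qquad a=C,W,H.
\end{equation}
The limit $M\ll M_U$ used above therefore produces no one-loop
logarithm. The relations (\ref{target}) apply at $M$.

The heavy fields also have total $b_a=0$. In the $\overline{\rm DR}$
scheme their effect is \cite{AKT}
\begin{equation}
\alpha_a^{-1}=\frac{n_a}{\alpha_U}+\delta_a,\qquad
4\pi\delta_a=-\sum_{\rm heavy}b_a\ln\frac{m^2}{M_U^2}.
\end{equation}
We evaluate this for $\epsilon,\epsilon',\kappa_0\to0$, with masses in
units of $M_U$.

The vector octets have $b=-21/2$ and squared mass matrix $B^TB$, whose
determinant is $n_a$. The heavy gauginos and link octet fermions
contribute $4\ln n_a$ to $\sum b\ln m^2$, since the $\kappa_e$ drop out
of their mass determinant. The real scalar octets have $b=1/2$, and the
product of their squared masses is
$\Delta_a=\det(B^TB+4\Lambda/g^2)$.

This last matrix is tridiagonal. It has entries $\pm1$ next to the
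diagonal and $2+\frac{32}3(1-\sum_{t\ni e}w_t)$ on it. Along the W and
H paths the diagonal entries are
\begin{equation}
\big(\tfrac{170}{21},\tfrac{50}9,\tfrac{74}9,\tfrac{170}{21}\big),\qquad
\big(\tfrac{50}9,\tfrac{74}9,\tfrac{74}9,\tfrac{74}9,\tfrac{170}{21},
\tfrac{74}9,\tfrac{74}9,\tfrac{22}3,\tfrac{50}9\big).
\end{equation}
Hence $\Delta_C=2$, $\Delta_W\simeq2817$ and
$\Delta_H\simeq5.98\times10^7$.

The two heavy quark pairs have $b=3$ and $m^2=8/9$ and $16/9$. The
pairs (\ref{pairs}) have $m^2=20/27$, with $b=3$ in the first row and
$b=6$ in the second. Each square has a Dirac fermion with $b=2$ and
$m^2=(h^2+h'^2)/g^2=76/63$. By (\ref{P}) it also has two scalars with
$b=1/2$, the product of whose masses is $4hh'/g^2=32/\sqrt{189}$. The
heavy quarks and leptons thus contribute
\begin{equation}
S_q=3\ln\tfrac{128}{81},\qquad
S_\ell=15\ln\tfrac{20}{27}+6\ln\tfrac{76}{63}
+3\ln\tfrac{32}{\sqrt{189}} .
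\end{equation}
With $S_C=S_q$, $S_W=S_\ell$ and $S_H=S_q+S_\ell+24\ln\frac{20}{27}$,
we obtain
\begin{equation}
4\pi\delta_a=\tfrac{13}2\ln n_a-\tfrac12\ln\Delta_a-S_a,\qquad
\delta_a=(0.222,\ 0.583,\ 1.009).
\end{equation}
The part proportional to $n_a$ only redefines $\alpha_U$. In terms of
$u=\alpha_U^{-1}+\delta_W/5$,
\begin{equation}
(\alpha_C^{-1},\alpha_W^{-1},\alpha_H^{-1})
=(2u-0.012,\ 5u,\ 10u-0.157).
\label{corrected}
\end{equation}
For $u\simeq6.3$ these corrections are below $0.3\%$. They depend
logarithmically on our choices of weights and of equal link expectation
values. For example, replacing $5/12$ by $3/10$ at $\epsilon=\epsilon'=0$
changes the two offsets to $-0.14$ and $+0.12$.

Using (\ref{match}) and converting to $\overline{\rm MS}$, the SM
couplings at $M$ are
\begin{equation}
\begin{gathered}
\alpha_3^{-1}=2u+0.068+T_3,\qquad \alpha_2^{-1}=5u+0.053+T_2,\\
\alpha_Y^{-1}=15u-0.210+T_Y .
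\end{gathered}
\label{final}
\end{equation}
Here $T_i=\sum(b_i/2\pi)\ln(M/m)$ runs over the non-SM particles of the
$SU(3)^3$ theory.

For comparison with data we use the couplings at $M_t=173.34$ GeV given
in \cite{Buttazzo}, with $\alpha_3(M_Z)=0.1180$. These are
$\alpha^{-1}_{3,2,Y}=(9.26,\,29.95,\,97.89)$. Up to 4.6 TeV the
one-loop SM running adds $(3.65,\,1.65,\,-3.57)$, and the two-loop
terms add $(0.10,\,-0.05,\,-0.06)$. This gives
\begin{equation}
\alpha^{-1}_{3,2,Y}(4.6\ {\rm TeV})\simeq(13.01,\ 31.55,\ 94.26).
\end{equation}
If the $T_i$ are neglected, the electroweak couplings fix
$M\simeq4.6$ TeV and $u\simeq6.30$. Eq.~(\ref{final}) then predicts
$\alpha_3^{-1}=12.67$, which is $2.6\%$ low. The unified coupling is
$\alpha_U\simeq0.16$, so the loop parameter is
$3\alpha_U/4\pi\simeq0.04$.

The discrepancy exceeds the experimental error, but it is the size of
an ordinary threshold. The gluino and squarks together have
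$b_{3,2,Y}=(5,\frac32,\frac52)$. Placing them at about 2.8 TeV, with the
other states at $M\simeq4.9$ TeV, satisfies all of (\ref{final}). This
only illustrates the size required. The actual $T_i$ depend on the soft
terms and on (\ref{eps}).

\section{Discussion}

The $Z_{17}$ model supplies steps that were assumed in earlier work on
4 TeV unification. Its ultraviolet theory is conformal at $N=3$. Soft
terms lead to the SM gauge group, three families and one Higgs doublet.
The relations (\ref{target}) follow with the correct hypercharge, and
the correction from the quiver states at $M_U$ is calculable.

The result has definite limits. Conformality is shown to all orders in
perturbation theory, but the vacuum is analyzed at tree level and is
shown only to be a local minimum. The superpotential is not the
$Z_{17}$-symmetric one. Equality of the gauge couplings is therefore a
hypothesis, as in \cite{F04}, although one that we have shown to be
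compatible with a fixed point. The hierarchies $M_Z\ll M\ll M_U$ are
tuned. There are light SM singlets, including a pseudoscalar that is
massless at tree level. We have not reproduced the observed quark,
lepton or neutrino masses, or the Higgs mass.

The three quark doublets sit at different W nodes. The gauge bosons at
$M_U$ can therefore change flavor, and instantons of a single node can
change baryon number by one unit. Such instantons strongly constrain
other non-universal gauge theories \cite{inst}. The gauge bosons at
$M$, however, couple in the same way to the three trinification
families. Since $b_a=0$, the scale $M_U$ can be raised to suppress both
effects without changing (\ref{corrected}) at one loop. How far it must
be raised depends on the flavor structure, and a large ratio $M_U/M$
would require two-loop gauge running and renormalization-group
improvement of (\ref{Veff}).

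\end{document}
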